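\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\git}{/\!\!/}
\newcommand{\G}{\Gamma}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title[Incompressibility of moduli space]{Incompressibility of the moduli space of vector bundles over a curve}
\author{Claude}
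\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth complex projective curve of genus $g\ge2$, let $r$ be a power of a prime $p$, and let $M_r$ be the moduli space of semistable bundles of rank $r$ over $X$ with trivial determinant. We prove that every generically finite dominant morphism from a product $Z\times\cc^*$ to the stable locus of $M_r$ has degree divisible by $p$. Consequently, unless $g=r=2$, the variety $M_r$ contains no cylinder and no open torus, and its algebra of theta functions has no nonzero locally nilpotent derivation. We also prove that $M_r$ with its Brauer class is not stably birational to any such pair of smaller dimension. Thus the reduction of King and Schofield is optimal when the greatest common divisor of rank and degree is a prime power. Finally, for every non-coprime rank and degree, the moduli space with its Brauer class is not stably birational to a variety of matrix invariants with its generic division algebra.
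\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g\ge2$ and fix $x_0\in X$. Write $M(n,L)$ for the moduli space of semistable bundles of rank $n$ and determinant $L$, and put $M_r=M(r,\cO)$. For $r\ge 2$ this is a unirational Fano variety of dimension $(r^2-1)(g-1)$. Its smooth locus is the stable locus $M_r^s$, except when $g=r=2$ \cite{NR}. The spaces $\pp(E_{x_0})$ form a projective bundle over the stable locus of $M(n,L)$, and we denote its class in the Brauer group of the function field by $\alpha$.

The basic birational question about these spaces is whether they are rational. Three facts about it concern us.
\begin{enumerate}
\item Kiem and Li \cite{KL} compare the desingularizations of $M_2$ due to Kirwan and Seshadri. They show that for $g\ge 3$ the singularities are terminal and the plurigenera vanish. The Brauer group of a desingularization also vanishes \cite{Ni}.
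\item King and Schofield \cite{KS} show that $M(n,L)$ is birational to the product of $M_h$ with a projective space, where $h=\gcd(n,\deg L)$. This gives rationality when $h=1$. Their map respects $\alpha$, as does its extension by Hoffmann \cite{Ho}.
\item For moduli of quiver representations, the same kind of argument goes further. It reduces them to tuples of $h\times h$ matrices up to conjugation \cite{LS,Sc}.
\end{enumerate}
One may therefore ask whether the reduction in (2) can be continued below $M_h$, perhaps down to matrices, and whether $M_h$ has a chart with even one free coordinate. We answer these questions when $h$ is a prime power, and the question about matrices for all $h$. The results hold for every curve of genus at least two.

Our first result concerns charts. Throughout, a prime power is greater than $1$.

\begin{theorem}\label{thA}
Let $r$ be a power of a prime $p$ and let $Z$ be a variety. Every generically finite dominant morphism
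$$f:Z\times\cc^*\longrightarrow M_r^s$$
has degree divisible by $p$.
\end{theorem}

A \emph{cylinder} in a variety is a nonempty open subset of the form $Z\times\af^1$. See \cite{CPPZ} for a survey of cylinders in Fano varieties. For $(g,r)\ne(2,2)$, the theorem shows that $M_r$ contains no cylinder and no open torus. It follows that the additive group cannot act nontrivially on the affine cone over $M_r$ (Corollary \ref{cor:cyl}).

Our second result concerns pairs $(N,\beta)$, where $N$ is a variety and $\beta\in\Br(\cc(N))$. Two pairs are \emph{stably birational} if there is a birational map $N\times\af^a\dashrightarrow N'\times\af^b$ which matches the pull-backs of the two classes.

\begin{theorem}\label{thB}
Let $h=\gcd(n,\deg L)$ and let $q$ be a prime power dividing $h$. If $(N,\beta)$ is stably birational to $(M(n,L),\alpha)$, then
$$\dim N\ \ge\ g(q^2-1)-(h^2-1).$$
If $h$ is itself a prime power, the smallest dimension of such an $N$ is exactly $(h^2-1)(g-1)$, and it is attained by $M_h$.
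\end{theorem}

Let $Q_h=(sl(h)\oplus sl(h))\git PGL(h)$, and let $\delta$ be the class of the generic division algebra over $\cc(Q_h)$. Our third result separates curves from quivers.

\begin{theorem}\label{thC}
If $h=\gcd(n,\deg L)>1$, then $(M(n,L),\alpha)$ is not stably birational to $(Q_h,\delta)$.
\end{theorem}

These theorems fall short of deciding whether the variety $M_r$ is rational. A birational map need not respect $\alpha$, and the curves of a ruling may meet the singular locus many times. For example, the theorems apply when $g=r=2$, where $M_2\cong\pp^3$. What they exclude is any further reduction that respects the Brauer class, and any ruling of degree prime to $p$ whose curves leave the stable locus at most twice.

The proofs come from the stratification used in \cite{KL}. In rank two, the strictly semistable locus is the Kummer variety, and it has $2^{2g}$ deeper points. After we add a frame at $x_0$, these points become the fixed points of the Klein four-group in $PGL(2)$, and each involution of that group fixes a copy of the Jacobian. A Jacobian contains no rational curve, so no invariant rational curve joins two of the fixed points. The Heisenberg group produces the same picture in rank $p^m$. Localization in equivariant cohomology modulo $p$ then turns this into a congruence for degrees.

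Several of the ingredients are known. Divisibility of the degrees of rulings was proved for hypersurfaces by Koll\'ar \cite{Ko}, by reduction to positive characteristic. The use of degree formulas to prove incompressibility is due to Rost; see \cite{Me}, and see \cite{Ha} for the relation between fixed points and characteristic numbers. Fixed points of abelian groups, including the subgroup of $PGL(r)$ that we use, are the main tool of Reichstein and Youssin \cite{RY1}. Our Lemma \ref{lem:descend} refines the going-down argument of Koll\'ar and Szab\'o in the appendix to that paper. What we add is the combination of these methods with the abelian varieties in the strictly semistable locus.

The paper is arranged as follows. In section 2 we describe the space of framed bundles and its fixed loci. In section 3 we prove the degree formula. Section 4 contains the proof of Theorem \ref{thA}, and section 5 those of Theorems \ref{thB} and \ref{thC}.

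\section{Framed bundles}

All varieties are irreducible and defined over $\cc$.

\subsection{The moduli space}
A \emph{frame} of a rank $r$ bundle $E$ is an isomorphism $\beta:\cc^r\to E_{x_0}$. If $E$ is semistable then $\Hom(E,E(-x_0))=0$, so evaluation
\begin{equation}\label{eq:ev}
\End(E)\longrightarrow\End(E_{x_0})
\end{equation}
is injective. We recall the construction of the moduli space of framed semistable bundles, which is a case of Simpson's representation space \cite{Si}.

Write $M_r=\mathfrak R\git GL(N)$ in the usual way, where $\mathfrak R$ is the smooth irreducible locus of semistable bundles with trivial determinant in a Quot scheme. Let $\mathfrak P\to\mathfrak R$ be the bundle of frames of the universal bundle at $x_0$. Then $\mathfrak P$ is affine over $M_r$. By \eqref{eq:ev}, all stabilizers of $GL(N)$ on $\mathfrak P$ are trivial, and so all orbits are closed. By Luna's slice theorem,
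$$\mathfrak P\longrightarrow\Omega_r:=\mathfrak P\git GL(N)$$
is a principal bundle. Hence $\Omega_r$ is a smooth quasi-projective variety of dimension $g(r^2-1)$. The universal bundle descends, and $\Omega_r$ is the fine moduli space of pairs $(E,\beta)$ with $E$ semistable and $\det E\cong\cO$.

The group $GL(r)$ acts by changing the frame. Scalars act trivially on $\Omega_r$ and with weight one on the universal bundle. The stable part $\Omega_r^s\to M_r^s$ is a principal $PGL(r)$-bundle with Brauer class $\alpha$. An element $\gamma\in GL(r)$ fixes $(E,\beta)$ if and only if $\beta\gamma\beta^{-1}$ lies in the image of \eqref{eq:ev}.

\subsection{The Heisenberg group}
Now let $r=p^m$ and $\zeta=e^{2\pi i/p}$. On $\cc^p$, with basis $e_j$ indexed by $\zz/p$, put $Ae_j=\zeta^je_j$ and $Be_j=e_{j+1}$. For $v=(a_1,b_1,\dots,a_m,b_m)$ in $\G=\ff_p^{2m}$ put
$$T_v=A^{a_1}B^{b_1}\otimes\cdots\otimes A^{a_m}B^{b_m}\in GL(r).$$
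These matrices form a basis of $\End(\cc^r)$ and define an embedding $\G\subset PGL(r)$. They satisfy
$$T_vT_w=\zeta^{\langle v,w\rangle}T_wT_v,$$
where $\langle\ ,\ \rangle$ is a nondegenerate alternating form on $\G$.

\begin{proposition}\label{prop:fixed}
\begin{enumerate}
\item The fixed locus $\Omega_r^{\G}$ consists of $r^{2g}$ points.
\item If $\G'\subset\G$ has index $p$, each connected component of $\Omega_r^{\G'}$ is isomorphic to an abelian variety.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (2). Write $\G'=v^\perp$ with $v\ne0$. The matrix $T_v^p$ is scalar, and any $T_w$ with $\langle v,w\rangle=1$ permutes the eigenspaces of $T_v$ cyclically. So $T_v$ has $p$ eigenspaces $H_1,\dots,H_p$, each of dimension $r/p$. The $T_w$ form an eigenbasis for conjugation by $T_v$. Hence those with $w\in\G'$ span the commutant of $T_v$, which is
$$R=\End(H_1)\times\cdots\times\End(H_p).$$

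Therefore $(E,\beta)$ is fixed by $\G'$ exactly when $\beta R\beta^{-1}$ lies in the image of \eqref{eq:ev}. In that case $R$ acts on $E$, and
$$E\cong\bigoplus_{j=1}^pL_j\otimes H_j,\qquad \beta=\bigoplus_{j=1}^p\beta_j\otimes\mathrm{id},$$
where the $(L_j,\beta_j)$ are framed line bundles determined by $(E,\beta)$. Each $L_j$ has degree zero because $E$ is semistable. Conversely every such sum is fixed. A line bundle has only one frame up to isomorphism, so the Poincar\'e bundle gives a bijective morphism
$$\bigl\{(L_1,\dots,L_p)\in \mathrm{Pic}^0(X)^p:\ (L_1\otimes\cdots\otimes L_p)^{r/p}\cong\cO\bigr\}\longrightarrow\Omega_r^{\G'}.$$
The source is a closed subgroup of an abelian variety. The target is smooth, being the fixed locus of a finite group on a smooth variety. By Zariski's main theorem the morphism is an isomorphism.

For (1), the same argument with $R=\End(\cc^r)$ shows that the fixed points are the bundles $L\otimes\cc^r$ with $L^r\cong\cO$.
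\end{proof}

When $r=2$, the fixed loci in (1) and (2) lie over the deepest stratum and over the Kummer variety of \cite{KL} respectively.

\section{A degree formula}

In this section $\G$ is a nontrivial elementary abelian $p$-group. A \emph{$\G$-manifold} is a smooth projective variety with an action of $\G$, not necessarily faithful. We use equivariant resolution in two forms. First, a smooth quasi-projective $\G$-variety is an invariant open subset of a $\G$-manifold. Second, an equivariant rational map of $\G$-manifolds becomes a morphism after a sequence of blow-ups along smooth invariant centers \cite{RY2}. A rational map between varieties of equal dimension is given degree $0$ if it is not dominant.

\subsection{Saturated sets of fixed points}
A \emph{$\G$-line} in a $\G$-manifold $Y$ is an equivariant morphism $c:\pp^1\to Y$, where $\G$ acts on $\pp^1$ by $t\mapsto\chi(\gamma)t$ for some character $\chi$, possibly trivial. Its \emph{ends} $c(0)$ and $c(\infty)$ are fixed points.

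A subset $T\subset Y^\G$ is \emph{saturated} if it is open and closed in $Y^\G$ and every $\G$-line with one end in $T$ has both ends in $T$. If $f:Y'\to Y$ is an equivariant morphism, we write $f^*T=f^{-1}(T)\cap (Y')^\G$. This is saturated whenever $T$ is. A fixed point $o$ is \emph{rigid} if $\{o\}$ is saturated.

\begin{lemma}\label{lem:rigid}
Let $r=p^m$, let $\G\subset PGL(r)$ be as in section 2, and let $\Ob_r$ be a $\G$-manifold compactifying $\Omega_r$. Every point of $\Omega_r^\G$ is rigid in $\Ob_r$.
\end{lemma}

\begin{proof}
Such a point $o$ is an isolated fixed point by Proposition \ref{prop:fixed}(1). The image of a $\G$-line with an end at $o$ is fixed pointwise by some subgroup $\G'$ of index $p$. The set $\Omega_r^{\G'}$ is open in $\Ob_r^{\G'}$, and it is also closed because it is projective. So the line lies in a component of $\Omega_r^{\G'}$. This component is an abelian variety, and hence the line is constant.
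\end{proof}

\begin{lemma}\label{lem:descend}
Let $\pi:Y'\to Y$ be either the blow-up of a $\G$-manifold along a smooth invariant center or the projectivization of an equivariant vector bundle on it. Every saturated subset $T'\subset (Y')^\G$ has the form $\pi^*T$ with $T\subset Y^\G$ saturated.
\end{lemma}

\begin{proof}
The fiber of $\pi$ over a fixed point is $\pp(V)$ for a nonzero linear representation $V$ of $\G$. Since $\G$ is abelian, this fiber has fixed points. Any two distinct ones, $[v]$ and $[w]$, are the ends of the $\G$-line $t\mapsto[v+tw]$. Thus $(Y')^\G\to Y^\G$ is surjective and $T'$ is a union of its fibers. Put $T=\pi(T')$. Both $T$ and its complement in $Y^\G$ are closed, and $T'=\pi^*T$.

To see that $T$ is saturated, it is enough to lift each $\G$-line $c$ in $Y$ to a $\G$-line in $Y'$. If $\pi$ is a blow-up and the image of $c$ is not contained in the center, the lift exists and is unique. Otherwise, the pull-back of $\pi$ by $c$ is, as a reduced scheme, $\pp(\mathcal V)$ for an equivariant vector bundle $\mathcal V$ on $\pp^1$. The space of sections of $\mathcal V$ over $\af^1$ contains a nonzero eigenvector for $\G$. This defines an equivariant rational section of $\pp(\mathcal V)$, which extends over $\pp^1$.
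\end{proof}

\subsection{Localization}
Cohomology is taken with coefficients in $\ff_p$. Let $e\in H^*(B\G)$ be the product of the first Chern classes of the nontrivial characters. It is not nilpotent, so $\Lambda=H^*(B\G)[e^{-1}]$ is a nonzero $\ff_p$-algebra. The localization theorem \cite[\S4]{Qu} says that for a $\G$-manifold $Y$ the restriction
$$H^*_\G(Y)[e^{-1}]\longrightarrow H^*_\G(Y^\G)[e^{-1}]$$
is an isomorphism. Hence an open and closed subset $T\subset Y^\G$ determines a unique class $\varepsilon_T\in H^*_\G(Y)[e^{-1}]$ which restricts to $1$ on $T$ and to $0$ on the rest of $Y^\G$. For an equivariant morphism $f$ we have $f^*\varepsilon_T=\varepsilon_{f^*T}$.

\begin{theorem}\label{th:degree}
Let $W$ be a $\G$-manifold with a rigid fixed point. Let $\mathcal V$ be an equivariant vector bundle of rank at least $2$ on a $\G$-manifold $B$, with $\dim\pp(\mathcal V)=\dim W$. Then every equivariant rational map $\pp(\mathcal V)\dashrightarrow W$ has degree divisible by $p$.
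\end{theorem}

\begin{proof}
Let $o$ be the rigid point. Resolve the map by blow-ups along smooth invariant centers. We get a $\G$-manifold $Y$ with equivariant morphisms
$$f:Y\to W,\qquad \rho:Y\to B,$$
where $\rho$ is a composition of maps of the kind in Lemma \ref{lem:descend}. The set $f^*\{o\}$ is saturated. Applying that lemma repeatedly, we find a saturated $T\subset B^\G$ with $f^*\{o\}=\rho^*T$. So $f^*\varepsilon_{\{o\}}=\rho^*\varepsilon_T$, and the projection formula gives
\begin{equation}\label{eq:proj}
\deg f\cdot\int_W\varepsilon_{\{o\}}=\int_Y\rho^*\varepsilon_T=\int_B\varepsilon_T\cdot\rho_*(1)
\end{equation}
in $\Lambda$. Since $\dim Y>\dim B$, the class $\rho_*(1)\in H^*_\G(B)$ has negative degree and vanishes.

Let $i$ be the inclusion of $o$ in $W$. Because $o$ is isolated, $T_oW$ contains no trivial character, and its Euler class $e(T_oW)$ is invertible in $\Lambda$. Restriction to $W^\G$ shows that $i_*(1)=e(T_oW)\varepsilon_{\{o\}}$. Hence
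$$\int_W\varepsilon_{\{o\}}=e(T_oW)^{-1},$$
and \eqref{eq:proj} gives $\deg f=0$ in $\ff_p$.
\end{proof}

\subsection{Families of self-maps}
Let $\G$ act trivially on $\pp^1$, and let $\Phi:W\times\pp^1\dashrightarrow W$ be an equivariant rational map. Its indeterminacy locus has codimension at least two, so it restricts to a rational self-map $\Phi_t$ of $W$ for every $t$. The degree of $\Phi_t$ can jump. The jumps are carried by exceptional divisors, which are ruled, and this classical observation gives the following.

\begin{corollary}\label{cor:homotopy}
If $W$ has a rigid fixed point, then $\deg\Phi_t$ modulo $p$ is independent of $t$.
\end{corollary}

\begin{proof}
Resolve $\Phi$ to a morphism $\tilde\Phi:\mathcal W\to W$ by blow-ups along smooth invariant centers of codimension at least two. The fiber of $\mathcal W\to\pp^1$ over $t$ is a divisor
$$\tilde W_t+\sum_jm_jD_j,$$
where $\tilde W_t$ is the proper transform of $W\times\{t\}$ and the $D_j$ are exceptional prime divisors. All fibers are linearly equivalent. Hence the integer
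$$\deg\Phi_t+\sum_jm_j\deg(\tilde\Phi|_{D_j})$$
does not depend on $t$.

The group $\G$ permutes the $D_j$, preserving multiplicities and degrees. So the divisors which are not invariant contribute a multiple of $p$. An invariant $D_j$ is equivariantly birational to the projectivized normal bundle of an invariant component of one of the centers. Its degree over $W$ is divisible by $p$ by Theorem \ref{th:degree}.
\end{proof}

\section{Cylinders}

In this section we prove Theorem \ref{thA}. The idea is to lift the $\cc^*$-direction to the space of framed bundles. The lemma we need is a case of the description of torsors over the punctured line in \cite{CGP}. We give a direct proof.

\begin{lemma}\label{lem:graded}
Let $K\supset\cc$ be a field. Let $A$ be a central simple algebra of degree $r$ over $K(t)$ which is unramified away from $0$ and $\infty$. Grade $K[t^{\pm1}]$ by $\deg K=0$ and $\deg t=r$. Then $A\cong\cA\otimes K(t)$ for a $\zz$-graded algebra $\cA$ which is free of finite rank over $K[t^{\pm1}]$.
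\end{lemma}

\begin{proof}
The class of $A$ is killed by $r$. Its residue at $0$ is therefore that of a symbol algebra $(a,t)_r$ with $a\in K^*$. By Faddeev's exact sequence \cite[Chapter 6]{GS}, a Brauer class unramified on $\af^1_K$ is constant. So $A$ is Brauer equivalent to $A_0\otimes_K(a,t)_r$ for some central simple $K$-algebra $A_0$. This algebra is $\cB\otimes K(t)$, where
$$\cB=A_0\otimes_KK\langle x,y^{\pm1}\rangle/(x^r-a,\ xy-\zeta_ryx),\qquad t=y^r,$$
and $\zeta_r$ is a primitive $r$-th root of unity. Grade $\cB$ by giving $y$ degree $1$, and $A_0$ and $x$ degree $0$.

Every graded $K[t^{\pm1}]$-module is free. Choose a nonzero graded left ideal $I\subset\cB$ of smallest rank. It has no proper nonzero graded submodule. Hence every nonzero homogeneous element of the graded algebra $\Delta=\End_\cB(I)^{\mathrm{op}}$ is invertible. By considering terms of highest degree, we see that $\Delta$ has no zero divisors. So $\Delta\otimes K(t)$ is a division algebra, and by construction it is Brauer equivalent to $A$. By Wedderburn's theorem, we can take for $\cA$ a matrix algebra over $\Delta$.
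\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Put $K=\cc(Z)$. The pull-back $f^*\Omega_r^s$ is a principal $PGL(r)$-bundle over $Z\times\cc^*$. Its generic fiber corresponds to an algebra $A$ as in Lemma \ref{lem:graded}. Choose a homogeneous basis of the graded algebra $\cA$ given by that lemma. After replacing $Z$ by an affine open subset, we can extend $\cA$ to a graded algebra over $Z\times\cc^*$. The locus where it is Azumaya is nonempty, open and $\cc^*$-invariant. So after shrinking $Z$ again we may assume that it is Azumaya everywhere.

Let $P\to Z\times\cc^*$ be the bundle of isomorphisms of $\cA$ with the $r\times r$ matrix algebra. This is an affine variety, and it is $PGL(r)$-equivariantly birational to $f^*\Omega_r^s$. Therefore there is a $\G$-equivariant rational map
$$P\dashrightarrow\Ob_r$$
of degree $\deg f$. The grading of $\cA$ gives an action of $\cc^*$ on $P$ which commutes with $PGL(r)$. This action is nontrivial because $t$ has weight $r$.

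It follows that $\cc(P)=F(s)$, where $F$ is the field of $\cc^*$-invariant functions and $s$ is a homogeneous rational function of smallest positive weight. Both $F$ and $Fs$ are stable under $\G$. We may therefore choose $s$ to be an eigenvector for $\G$. Let $B$ be a $\G$-manifold with function field $F$. Then $P$ is equivariantly birational to $B\times\pp^1$, where $\G$ acts on $\pp^1$ through a character. This is the projectivization of an equivariant rank 2 bundle on $B$. Lemma \ref{lem:rigid} and Theorem \ref{th:degree} now show that $p$ divides $\deg f$.
\end{proof}

Let $\Theta$ denote the ample generator of the Picard group of $M_r$.

\begin{corollary}\label{cor:cyl}
Let $r$ be a prime power and $(g,r)\ne(2,2)$.
\begin{enumerate}
\item No nonempty open subset of $M_r$ is of the form $Z\times\cc^*$ or $Z\times\af^1$. In particular, $M_r$ contains no open torus.
\item For every $k\ge1$, the algebra $\bigoplus_{j\ge0}H^0(M_r,\Theta^{jk})$ has no nonzero locally nilpotent derivation.
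\end{enumerate}
\end{corollary}

\begin{proof}
For (1) it suffices to treat $Z\times\cc^*$, and we may shrink $Z$ so that it is smooth. The open set then lies in the smooth locus, which is $M_r^s$ by \cite{NR}. Its inclusion has degree one, contrary to Theorem \ref{thA}.

For (2) we use the following theorem of Kishimoto, Prokhorov and Zaidenberg \cite{KPZ}: if the section ring of an ample line bundle on a normal projective variety of positive dimension has a nonzero locally nilpotent derivation, then the variety contains a cylinder.
\end{proof}

\begin{remark}
Theorem \ref{thA} says that in a ruling of degree prime to $p$, the general curve meets the strictly semistable locus in at least three points. For $r=2$ and $g\ge3$, these are the points where it meets the exceptional locus of any of the desingularizations in \cite{KL}.

The number three cannot be raised in general. When $g=r=2$, the stable locus is the complement of the Kummer quartic in $\pp^3$ \cite{NR}. The lines through a node form a ruling of degree one, and the general one meets the quartic in three points. The bitangent lines meet it in two points. As the theorem requires, the six classical congruences of bitangents have even order, namely two.
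\end{remark}

\section{Birational consequences}

Two $\G$-varieties $Y$ and $Y'$ are \emph{stably $\G$-birational} if $Y\times\af^a$ and $Y'\times\af^b$ are equivariantly birational for some $a$ and $b$, with trivial action on the affine spaces. We use the no-name lemma: if $\G$ acts faithfully on $Y$, then the total space of an equivariant vector bundle on $Y$ is stably $\G$-birational to $Y$. This is Hilbert's Theorem 90 for $\cc(Y)/\cc(Y)^\G$. In particular, any two faithful representations of $\G$ are stably $\G$-birational.

In this section $q=p^m$, and $\G=\ff_p^{2m}\subset PGL(q)$ is the group of section 2.

\subsection{Incompressibility}

\begin{proposition}\label{prop:incomp}
If $Y$ is stably $\G$-birational to $\Omega_q$, then $\dim Y\ge g(q^2-1)$.
\end{proposition}

\begin{proof}
Let $\varphi:\Omega_q\times\af^a\dashrightarrow Y\times\af^b$ be an equivariant birational map. Choose a point $(w_0,s_0)$ near which $\varphi$ is an open immersion. Write
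$$\varphi(w,s_0)=(\nu(w),u(w)),\qquad u_0=u(w_0),$$
and let $\psi:Y\times\af^b\dashrightarrow\Omega_q$ be the first component of $\varphi^{-1}$. The formula
$$\Phi(w,t)=\psi\bigl(\nu(w),\ (1-t)u(w)+tu_0\bigr)$$
defines a morphism on a neighborhood of $\{w_0\}\times\af^1$. It is equivariant as a rational map, because $u$ is $\G$-invariant.

The map $\Phi_0$ is the identity. By Lemma \ref{lem:rigid} and Corollary \ref{cor:homotopy}, $\deg\Phi_1\equiv1$ modulo $p$, so $\Phi_1$ is dominant. But $\Phi_1(w)=\psi(\nu(w),u_0)$ factors through $Y$. Hence $\dim Y\ge\dim\Omega_q=g(q^2-1)$.
\end{proof}

\subsection{Change of rank}
Let $h=qs$ and $H=\cc^q$. Identify $\cc^h$ with $H^{\oplus s}$. This embeds $PGL(q)$, and hence $\G$, in $PGL(h)$. The next lemma uses the familiar correspondence by extensions, as in \cite{KS}.

\begin{lemma}\label{lem:rank}
$\Omega_h$ and $\Omega_q$ are stably $\G$-birational.
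\end{lemma}

\begin{proof}
We may assume $s\ge2$. Put $V=H^{\oplus(s-1)}$. Choose $k>0$ so that $F(kx_0)$ is globally generated and has no $H^1$ for every stable bundle $F$ of rank $h$ and degree zero. Put $l=k(s-1)$. Consider exact sequences
\begin{equation}\label{eq:ext}
0\to V\otimes\cO(-kx_0)\to F\to E(lx_0)\to0
\end{equation}
of vector bundles, where $F$ has rank $h$ and trivial determinant. Then $E$ has rank $q$ and trivial determinant.

We first show that there is such a sequence with both $E$ and $F$ stable. Take any stable $F$. Since $\dim V<h$ and $F(kx_0)$ is globally generated, a general map $V\otimes\cO(-kx_0)\to F$ is the inclusion of a subbundle. Let $E(lx_0)$ be the quotient. The stack of bundles of given rank and determinant is irreducible and contains stable bundles (see \cite{Ho}). So $E$ is a member of a family with trivial determinant, over an irreducible affine base, whose general member is stable. The first direct image along a curve commutes with base change, so the extension class extends over this family. Stability of $F$ is an open condition, and the claim follows.

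Let $\mathcal T$ parametrize the sequences \eqref{eq:ext} with $E$ and $F$ stable, together with frames of $E$ and of $F$. It has two descriptions.
\begin{enumerate}
\item Over $\Omega_h^s$ take the vector bundle with fiber $V^*\otimes H^0(F(kx_0))$. Restrict to the open set of subbundles with stable quotient. Over it take the isomorphisms in the vector bundle with fiber $\Hom(H,E_{x_0})$.
\item Over $\Omega_q^s$ take the vector bundle with fiber $\Ext^1(E(lx_0),\cO(-kx_0))\otimes V$. Since $\Hom(E(lx_0),\cO(-kx_0))=0$, these spaces have constant dimension and there is a universal extension. Restrict to the open set where $F$ is stable. Over it take the isomorphisms in the vector bundle with fiber $\Hom(H^{\oplus s},F_{x_0})$.
\end{enumerate}
Both varieties are nonempty by the claim, and they represent the same functor.

The group $GL(q)$ acts on $\mathcal T$ through $V$ and the two frames. Scalars act with weight one on $H$, $V$, $E$ and $F$, so they act trivially on all four vector bundles above. Thus these are $\G$-equivariant bundles. Since $\G$ acts freely on $\Omega_h^s$ and on $\Omega_q^s$, the no-name lemma shows that $\mathcal T$ is stably $\G$-birational to both.
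\end{proof}

\subsection{Proofs of the theorems}
We use the theorem of King and Schofield \cite{KS} in the following form; see \cite{Ho} for a treatment with fixed determinant. If $h=\gcd(n,\deg L)$, there is a dominant rational map $M(n,L)\dashrightarrow M_h$ which induces a purely transcendental extension of function fields and pulls $\alpha$ back to $\alpha$. So in both theorems we may replace $(M(n,L),\alpha)$ by $(M_h,\alpha)$.

Suppose $(N,\beta)$ is stably birational to $(M_h,\alpha)$. The index of a Brauer class is unchanged by a purely transcendental extension. Hence $\beta$ is represented by an algebra of degree $h$, and so by a principal $PGL(h)$-bundle $\tilde N$ over an open subset of $N$. Central simple algebras with the same degree and the same class are isomorphic. Therefore $\tilde N\times\af^b$ is $PGL(h)$-equivariantly birational to $\Omega_h\times\af^a$. By Lemma \ref{lem:rank}, for each prime power $q$ dividing $h$,
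\begin{equation}\label{eq:stab}
\tilde N\ \text{ is stably $\G$-birational to }\ \Omega_q.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thB}]
By \eqref{eq:stab} and Proposition \ref{prop:incomp},
$$\dim N+h^2-1=\dim\tilde N\ \ge\ g(q^2-1).$$
When $h=q$, the resulting lower bound for $\dim N$ is $(h^2-1)(g-1)=\dim M_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Suppose that $(Q_h,\delta)$ is stably birational to $(M_h,\alpha)$. Choose a prime $p$ dividing $h$ and take $q=p$, so that $\G=\ff_p^2$. For $N=Q_h$, the variety $\tilde N$ is an open subset of $sl(h)\oplus sl(h)$, which is a faithful representation of $\G$. By the no-name lemma it is stably $\G$-birational to a faithful representation of dimension two. Then \eqref{eq:stab} and Proposition \ref{prop:incomp} give $2\ge g(p^2-1)\ge6$, a contradiction.
\end{proof}

\end{document}
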